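\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Tr{{\rm Tr}}
\def\Mat{{\rm Mat}}
\def\eps{\varepsilon}
\def\bi{{\bf i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{verif}{\noindent{\it Proof.}}
{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\bf A direct computation of entropy in type I algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neshveyev and St{\o}rmer that an
automorphism of a type~I von~Neumann algebra has the same CNT-entropy as
its restriction to the center. The proof starts from the definition and
treats all type~I algebras and all invariant normal states at once. It
also yields their addition formula for the tensor product with an
injective system.
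\end{abstract}

\section{Introduction}

Neshveyev and St{\o}rmer~\cite{NS1} proved that the entropy of a type~I
W$^*$-dynamical system is carried by the center, and that entropy is
additive when such a system is tensored with an injective one. Their
proof passes to the entropy of Sauvageot and Thouvenot~\cite{ST} and
shows that it is unchanged by inclusions of finite index. To reach the
finite index situation, they reduce to a faithful state and a homogeneous
algebra, disintegrate the state, and exhaust the algebra by invariant
subalgebras built from spectral projections of the densities.

The purpose of this note is to show that these steps can all be omitted.
The reason is that the projection by which one cuts down the algebra need
not be invariant, nor lie in the centralizer of the state. The error made
in cutting down a channel depends only on the domain of the channel and
on the weight of the part removed. So one projection $p$ serves for a
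whole orbit of channels. In a type~I algebra we can take $pMp$ to lie in
the algebra generated by the center and a finite-dimensional algebra $R$.
Discarding $R$ then costs at most $2\log\dim R$ for a stretch of the orbit
of any length $m$, and this disappears upon division by $m$.

The device of dividing a bounded loss by $m$ is taken from
\cite[Proposition~1]{NS1}, where the loss is estimated as in~\cite{GN}.
Lemma~\ref{cut} is a variant of the continuity theorem
of~\cite[Section~VI]{CNT}, and the Cauchy--Schwarz estimate in its proof
is a form of the gentle measurement lemma~\cite{W}. Type~I algebras are
also treated in the monograph~\cite[Chapter~3]{NS2}. I have not been able
to compare with that text, and I claim no novelty for replacing the index
by a bound on von~Neumann entropy, which suffices for
$Z\otimes\Mat_n(\C)$. What is offered here is the use of a non-invariant
cut-off, which settles the general case in the same stroke.

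Throughout, a W$^*$-dynamical system $(M,\phi,\alpha)$ consists of a
von~Neumann algebra, a normal state, and an automorphism preserving the
state. Neither faithfulness nor separability is assumed. We write
$h_\phi(\alpha)$ for the entropy of Connes, Narnhofer and
Thirring~\cite{CNT}, and put $\|x\|_\phi=\phi(x^*x)^{1/2}$ and
$\eta(t)=-t\log t$. Subalgebras contain the unit.

\section{Main results}

We begin with the definition of entropy. If $\rho$ is a positive
functional on a finite-dimensional C$^*$-algebra $F$, with density $Q$
relative to the canonical trace, put $S(\rho)=\Tr\,\eta(Q)$. Then
\begin{equation}\label{scale}
S(t\rho)=tS(\rho)+\eta(t)\rho(1)\qquad(t\ge0),
\end{equation}
and on states $S$ is continuous and takes values in $[0,\log\dim F]$.

A {\it channel} is a unital completely positive map from a
finite-dimensional C$^*$-algebra into $M$. A finite-dimensional
subalgebra is identified with its inclusion map. The mutual entropy of
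channels $\gamma_1,\ldots,\gamma_n$ is
\begin{equation}\label{def}
H_\phi(\gamma_1,\ldots,\gamma_n)=\sup\Bigl\{\sum_\bi\eta(\phi_\bi(1))
+\sum_{k=1}^n\Bigl(S(\phi\circ\gamma_k)
-\sum_iS(\phi^{(k)}_i\circ\gamma_k)\Bigr)\Bigr\}.
\end{equation}
The supremum is over finite decompositions $\phi=\sum_\bi\phi_\bi$ into
positive functionals, where $\bi=(i_1,\ldots,i_n)$ and
$\phi^{(k)}_i=\sum_{\bi:\,i_k=i}\phi_\bi$. Finally,
$$
h_\phi(\gamma;\alpha)=\lim_n\frac1nH_\phi\bigl((\alpha^k\circ\gamma)_{k<n}\bigr),
\qquad h_\phi(\alpha)=\sup_\gamma h_\phi(\gamma;\alpha).
$$
Here and below, an index such as $k<n$ starts from $0$.

Mutual entropy depends only on the set of channels, increases with this
set, and decreases when the channels are precomposed with unital
completely positive maps \cite[Proposition~III.6]{CNT}. We use these
basic facts in the following combined form.

\medskip\noindent
(M) {\it If each of $\gamma_1,\ldots,\gamma_n$ has the form
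$\theta_l\circ\kappa$ for some $l$ and some unital completely positive
map $\kappa$, then
$H_\phi(\gamma_1,\ldots,\gamma_n)\le H_\phi(\theta_1,\ldots,\theta_r)$.}
\medskip

Two lemmas will be needed. Both hold in any von~Neumann algebra $M$ with
a normal state $\phi$.

\begin{lemma}\label{comp}
Let $\gamma_k,\theta_k$ be channels, possibly with different domains, and
let $b_k\in M^+$, $1\le k\le n$. Suppose that
$|S(\omega\circ\gamma_k)-S(\omega\circ\theta_k)|\le\omega(b_k)$ for all
states $\omega$ on $M$. Then
$$
|H_\phi(\gamma_1,\ldots,\gamma_n)-H_\phi(\theta_1,\ldots,\theta_n)|
\le2\sum_k\phi(b_k).
$$
\end{lemma}

\begin{verif}
By (\ref{scale}) the hypothesis holds for all positive functionals
$\omega$. So replacing $\gamma_k$ by $\theta_k$ changes the expression in
(\ref{def}) by at most $\phi(b_k)+\sum_i\phi^{(k)}_i(b_k)=2\phi(b_k)$.
\end{verif}

\begin{lemma}\label{cut}
Let $F$ be a finite-dimensional C$^*$-algebra with a linear basis
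$f_1,\ldots,f_d$ of elements of norm one, and let $\eps>0$. There is
$\delta>0$ such that for every $n$, if channels
$\gamma_k,\theta_k\colon F\to M$ and projections $p_k\in M$,
$1\le k\le n$, satisfy
$$
\phi(1-p_k)<\delta,\qquad
\|p_k(\gamma_k(f_l)-\theta_k(f_l))p_k\|_\phi^2<\delta
\qquad\hbox{for all }k,l,
$$
then
$|H_\phi(\gamma_1,\ldots,\gamma_n)-H_\phi(\theta_1,\ldots,\theta_n)|\le n\eps$.
\end{lemma}

\begin{verif}
Fix $k$ and drop it from the notation. Put $x_l=\gamma(f_l)-\theta(f_l)$
and $b=1-p+\sum_l(px_lp)^*(px_lp)$, so that $\phi(b)<(d+1)\delta$. We
have $\|x_l\|\le2$ and $x_l=px_lp+(1-p)x_l+px_l(1-p)$. Hence by the
Cauchy--Schwarz inequality every state $\omega$ satisfies
$$
|\omega(x_l)|\le\|px_lp\|_\omega+4\,\omega(1-p)^{1/2}\le5\,\omega(b)^{1/2}.
$$
Since $S$ is uniformly continuous on the state space of $F$, there is
$t>0$, depending only on $F$, the basis and $\eps$, such that
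$|S(\omega\circ\gamma)-S(\omega\circ\theta)|\le\eps/4$ whenever
$\omega(b)\le t$. This difference never exceeds $\log d$. So for all
states $\omega$,
$$
|S(\omega\circ\gamma)-S(\omega\circ\theta)|
\le\omega\Bigl(\frac\eps4\,1+\frac{\log d}t\,b\Bigr).
$$
Choose $\delta$ with $(d+1)\delta\log d\le t\eps/4$ and apply
Lemma~\ref{comp}.
\end{verif}

\begin{theorem}[Neshveyev--St{\o}rmer]\label{main}
If $(M,\phi,\alpha)$ is a W$^*$-dynamical system and $M$ is of type~I
with center $Z$, then $h_\phi(\alpha)=h_\phi(\alpha|_Z)$.
\end{theorem}

\begin{verif}
By the Radon--Nikodym theorem every decomposition of $\phi|_Z$ is the
restriction of a decomposition $\phi=\sum_\bi\phi(z_\bi\,\cdot)$ with
$z_\bi\in Z^+$. So channels into $Z$ have the same mutual entropy in $Z$
as in $M$. In particular $h_\phi(\alpha|_Z)\le h_\phi(\alpha)$.

For the converse fix a channel $\gamma\colon F\to M$ and $\eps>0$, and
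take $f_l$ and $\delta$ as in Lemma~\ref{cut}. Write
$M=\bigoplus_\nu Z_\nu\bar\otimes B(K_\nu)$ with $Z_\nu$ abelian
\cite[Theorem~V.1.27]{T}. Consider the projections
$p=\bigoplus_\nu1\otimes p_\nu$ in which the $p_\nu$ have finite rank and
only finitely many are non-zero. They increase to $1$, so we can fix one
with $\phi(1-p)<\delta$. The finite-dimensional algebra
$$
R=\C1+\bigoplus_\nu1\otimes B(p_\nu K_\nu)
$$
contains $p$, and $pMp$ lies in the linear span of $ZR$.

For a finite-dimensional subalgebra $A\subset Z$, let $D_A$ be the
algebra generated by $A$ and $R$. Being finite-dimensional, it is the
range of a conditional expectation $E_A\colon M\to D_A$, and any choice
of $E_A$ will do. The algebras $A$ form a directed family with norm dense
union in $Z$, and $p\in D_A$. Hence for every $x\in M$,
\begin{equation}\label{approx}
\|p(x-E_A(x))p\|=\|pxp-E_A(pxp)\|\le2\,{\rm dist}(pxp,D_A)\to0
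\quad\hbox{as $A$ increases.}
\end{equation}
Moreover $D_A=\bigoplus_aaR$, the sum being over the atoms of $A$. If a
state $\rho$ on $D_A$ is written as $\bigoplus_a\rho(a)\rho_a$ with
states $\rho_a$ on $aR$, then by (\ref{scale})
\begin{equation}\label{dim}
0\le S(\rho)-S(\rho|_A)=\sum_a\rho(a)S(\rho_a)\le\log\dim R.
\end{equation}

Now let $m\in\N$. By (\ref{approx}) we can choose $A$ so that the
channels $\theta_j=E_A\circ\alpha^j\circ\gamma$ satisfy
$$
\|p(\alpha^j(\gamma(f_l))-\theta_j(f_l))p\|^2<\delta
\qquad\hbox{for all }j<m\hbox{ and all }l.
$$
Since $\phi$ is invariant, Lemma~\ref{cut} applies to the channels
$\alpha^{km+j}\circ\gamma$ and $\alpha^{km}\circ\theta_j$ with the
projections $\alpha^{km}(p)$. Therefore, for every $n$,
\begin{align*}
H_\phi\bigl((\alpha^i\circ\gamma)_{i<mn}\bigr)
&\le H_\phi\bigl((\alpha^{km}\circ\theta_j)_{k<n,\,j<m}\bigr)+mn\eps\\
&\le H_\phi\bigl((\alpha^{km}|_{D_A})_{k<n}\bigr)+mn\eps\\
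&\le H_\phi\bigl((\alpha^{km}|_A)_{k<n}\bigr)+2n\log\dim R+mn\eps\\
&\le H_\phi\bigl((\alpha^i|_A)_{i<mn}\bigr)+2n\log\dim R+mn\eps.
\end{align*}
The second and fourth inequalities are (M). The third is
Lemma~\ref{comp} with $b_k=(\log\dim R)1$, which applies by (\ref{dim}).
Dividing by $mn$ and letting $n\to\infty$ we get
$$
h_\phi(\gamma;\alpha)\le h_\phi(\alpha|_Z)+\frac2m\log\dim R+\eps.
$$
As $R$ was chosen before $m$, we may let $m\to\infty$, and then
$\eps\to0$.
\end{verif}

This completes the proof of the main theorem. The identity automorphism
has zero entropy by (M), so we recover the following consequence, also
from~\cite{NS1}.

\begin{corollary}
An inner automorphism of a type~I von~Neumann algebra has zero entropy
with respect to every invariant normal state.
\end{corollary}

We turn to tensor products. Let $(N,\psi,\beta)$ be a second
W$^*$-dynamical system, and put $\Phi=\phi\otimes\psi$ and
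$\sigma=\alpha\otimes\beta$ on $M\bar\otimes N$. The next lemma and its
proof are those of the abelian case in~\cite{NS1}, written for channels.

\begin{lemma}\label{ab}
If $A_1,\ldots,A_n$ are finite-dimensional subalgebras of the center of
$M$ and $\zeta_1,\ldots,\zeta_n$ are channels into $N$, then
$$
H_\Phi(A_1\otimes\zeta_1,\ldots,A_n\otimes\zeta_n)
\le H_\phi(A_1,\ldots,A_n)+H_\psi(\zeta_1,\ldots,\zeta_n).
$$
\end{lemma}

\begin{verif}
Let $C=\bigvee_kA_k$. For the decomposition of $\phi$ into the
functionals $\phi(a_1\cdots a_n\,\cdot)$, with $a_k$ an atom of $A_k$,
the expression in (\ref{def}) equals $S(\phi|_C)$. Thus
$S(\phi|_C)\le H_\phi(A_1,\ldots,A_n)$. By (M) it now suffices to show
that
\begin{equation}\label{C}
H_\Phi(C\otimes\zeta_1,\ldots,C\otimes\zeta_n)
\le S(\phi|_C)+H_\psi(\zeta_1,\ldots,\zeta_n).
\end{equation}
Let $\Phi=\sum_\bi\Phi_\bi$. Each atom $c$ of $C$ with $\phi(c)>0$ gives
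a decomposition $\psi=\sum_\bi\psi_{c,\bi}$, where
$\psi_{c,\bi}=\phi(c)^{-1}\Phi_\bi(c\otimes\cdot)$. The other atoms
contribute nothing. By subadditivity of $\eta$ and (\ref{scale}),
\begin{align*}
\sum_\bi\eta(\Phi_\bi(1))
&\le S(\phi|_C)+\sum_c\phi(c)\sum_\bi\eta(\psi_{c,\bi}(1)),\\
S(\Phi\circ(C\otimes\zeta_k))&=S(\phi|_C)+S(\psi\circ\zeta_k),\\
\sum_iS(\Phi^{(k)}_i\circ(C\otimes\zeta_k))
&=S(\phi|_C)+\sum_c\phi(c)\sum_iS(\psi^{(k)}_{c,i}\circ\zeta_k).
\end{align*}
Substituting in (\ref{def}) gives (\ref{C}).
\end{verif}

\begin{theorem}[Neshveyev--St{\o}rmer]\label{tensor}
If $M$ is of type~I and $N$ is injective, then
$$
h_{\phi\otimes\psi}(\alpha\otimes\beta)=h_\phi(\alpha)+h_\psi(\beta).
$$
\end{theorem}

\begin{verif}
The inequality $\ge$ holds for arbitrary systems, as one sees from
product decompositions \cite[Lemma~3.4]{SV}. We must bound
$h_\Phi(\gamma;\sigma)$ from above for a channel
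$\gamma\colon F\to M\bar\otimes N$.

We may assume that $\gamma$ takes values in the $\sigma$-invariant
C$^*$-algebra $L=M\otimes_{\min}N$. Indeed, Kaplansky's density theorem,
applied to the Choi matrices of $\gamma$, gives a bounded net of
completely positive maps $\gamma_\lambda\colon F\to L$ converging
pointwise strongly to $\gamma$. Put
$c_\lambda=\max(\gamma_\lambda(1),1)^{-1/2}$, defined by functional
calculus, and fix a state $\tau$ on $F$. Then
$$
\gamma'_\lambda(f)=c_\lambda\gamma_\lambda(f)c_\lambda
+\tau(f)(1-c_\lambda\gamma_\lambda(1)c_\lambda)
$$
defines channels into $L$ with the same limit. By Lemma~\ref{cut} with
$p_k=1$, we have $h_\Phi(\gamma'_\lambda;\sigma)\to h_\Phi(\gamma;\sigma)$.

Injective algebras are semidiscrete (see \cite[Sections~3.8 and~9.3]{BO}).
That is, the identity of $N$ is the pointwise ultraweak limit of a net of
maps $T=\zeta\circ\kappa$, where $\kappa\colon N\to B$ and
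$\zeta\colon B\to N$ are unital completely positive and $B$ is a matrix
algebra. By the Schwarz inequality, for $y\in N$,
$$
\|T(y)-y\|_\psi^2\le\psi(T(y^*y))-2\,{\rm Re}\,\psi(y^*T(y))+\psi(y^*y)\to0.
$$

Given $\eps>0$, take $f_l$ and $\delta$ from Lemma~\ref{cut}. Choose $p$,
$R$ and the maps $E_A$ as in the proof of Theorem~\ref{main}, and put
$P=p\otimes1$. For $w=x\otimes y$ we have
$$
\|P(w-(E_A\otimes T)(w))P\|_\Phi
\le\|p(x-E_A(x))p\|\,\|y\|+\|x\|\,\|y-T(y)\|_\psi\to0
$$
by (\ref{approx}). By linearity and contractivity the left side tends to
zero for every $w\in L$. So, given $m$, we can choose $A$ and
$T=\zeta\circ\kappa$ such that Lemma~\ref{cut} applies to the channels
$\sigma^{km+j}\circ\gamma$ and
$\sigma^{km}\circ(E_A\otimes T)\circ\sigma^j\circ\gamma$, $j<m$, with the
projections $\sigma^{km}(P)$. The latter channels factor through
$\alpha^{km}|_{D_A}\otimes\zeta_k$, where $\zeta_k=\beta^{km}\circ\zeta$.

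In place of (\ref{dim}) we use the inequality
$|S(\rho)-S(\rho|_B)|\le S(\rho|_G)$ for states on a finite-dimensional
algebra $G\otimes B$, see~\cite{AL}. Applied with $G=aR$ for each atom
$a$ of $A$, it gives $|S(\rho)-S(\rho|_{A\otimes B})|\le\log\dim R$ for
all states $\rho$ on $D_A\otimes B$. Lemmas~\ref{cut}, \ref{comp}
and~\ref{ab}, together with (M), now yield
\begin{align*}
H_\Phi\bigl((\sigma^i\circ\gamma)_{i<mn}\bigr)
&\le H_\Phi\bigl((\alpha^{km}|_{D_A}\otimes\zeta_k)_{k<n}\bigr)+mn\eps\\
&\le H_\Phi\bigl((\alpha^{km}|_A\otimes\zeta_k)_{k<n}\bigr)
 +2n\log\dim R+mn\eps\\
&\le H_\phi\bigl((\alpha^i|_A)_{i<mn}\bigr)
 +H_\psi\bigl((\beta^i\circ\zeta)_{i<mn}\bigr)+2n\log\dim R+mn\eps.
\end{align*}
Hence
$h_\Phi(\gamma;\sigma)\le h_\phi(\alpha)+h_\psi(\beta)+\frac2m\log\dim R+\eps$.
Let $m\to\infty$ and then $\eps\to0$.
\end{verif}

\end{document}
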